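\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rankv}{\operatorname{\underline{rank}}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\type}[1]{\widetilde{\mathbb{#1}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title[Affine roots and semistable modules]
{Affine root systems, semistable modules and a short proof of the theorems of Lin-Su}
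\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Geiss-Leclerc-Schr\"oer algebra of affine type. By constructing
stable tubes type by type, Lin and Su proved that every positive root is the
rank vector of a $\tau$-locally free $H$-module, and that the converse fails in
types $\type{B}_n$, $\type{CD}_n$, $\type{F}_{41}$ and $\type{G}_{21}$.
We give short proofs of both results, over any field, using modules that are
semistable for the defect. The first proof treats all types, symmetrisers and
orientations at once. The second is a single argument, which starts from one
thin module in each of the four types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Gabriel's Theorem \cite{Gab}, the indecomposable representations of a Dynkin
quiver are classified by the positive roots of its diagram. Dlab-Ringel \cite{DR}
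established the link between indecomposables and roots for Dynkin and affine
valued quivers, and Kac \cite{K1} for all quivers. Geiss-Leclerc-Schr\"oer
\cite{GLS1} found another setting for it. They attach an Iwanaga-Gorenstein
algebra $H=H(C,D,\Omega)$ to a symmetrisable Cartan matrix $C$, a symmetriser
$D$ and an acyclic orientation $\Omega$. In Dynkin type, the $\tau$-locally free
$H$-modules correspond to the positive roots through their rank vectors. For
general $C$ they made the following conjecture, which we quote after \cite{LS}.

\begin{conjecture}\cite[Conjecture 5.3]{GLS2}\label{conj}
The rank vectors of the $\tau$-locally free $H$-modules are exactly the positive
roots of type $C$.
\end{conjecture}

The rigid $\tau$-locally free modules account for the real Schur roots
\cite{GLS3}, and Huang-Lin-Su \cite{HLS} confirmed the conjecture in type
$\type{C}_n$ with minimal symmetriser. Lin-Su \cite{LS} then proved the two
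theorems below. The purpose of this paper is to prove them more simply.

\begin{theorem}[Theorem \ref{thm:forward}]\label{thmA}
If $C$ is affine, then for all $D$ and $\Omega$, each positive root of type $C$
is the rank vector of a $\tau$-locally free $H$-module.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:converse}]\label{thmB}
Suppose that $C$ has type $\type{B}_n$, $\type{CD}_n$, $\type{F}_{41}$ or
$\type{G}_{21}$ and that $D$ is minimal. The following hold for every $\Omega$.
\begin{itemize}
\item[(1)] Some inhomogeneous tube of the AR-quiver $\Gamma_H$ consists of
$\tau$-locally free modules and has non-rigid mouth modules, each with rank
vector the minimal positive imaginary root $\delta$.
\item[(2)] Some $\tau$-locally free $H$-module has a rank vector that is not a
root. In particular, Conjecture \ref{conj} is false for $H$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thmA} in \cite{LS} runs through the tables of
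\cite{DR}. It writes down mouth modules for each type, computes their
AR-translates, and uses \cite{GLS3} to change the symmetriser. Theorem \ref{thmB}
takes four further computations. We know of no other proof of either theorem in
this generality. Dong-Lin-Lu-Ruan \cite{DLLR} recently found all rank vectors of
$\tau$-locally free modules for the representation-tame affine algebras $H$, and
they take Theorem \ref{thmA} as an input.

Our proofs rest on two facts. Indecomposable locally free modules that are
semistable for the defect are $\tau$-locally free. Such modules can be found by
minimising the dimension of the endomorphism ring (Proposition \ref{prop:exist}).
The second fact comes from one application of the Smith normal form, and it
replaces all the explicit tubes in the proof of Theorem \ref{thmA}.
For Theorem \ref{thmB} we use that the semistable modules, locally free or not,
form an abelian category. In the four types this category has an evident simple
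object that is not locally free, and both the tube and the counterexample are
built from it.

Besides the foundations in \cite{GLS1} and standard facts on affine roots, we
quote Dlab-Ringel's structure theorem for tame hereditary algebras and Liu's
theorem on regular components. No result of \cite{LS} or \cite{GLS3} is used.

Several ideas come from earlier work. From \cite{LS} we keep the plan of finding
regular roots in AR-components by Liu's theorem, and the form of the
counterexample as an extension between modules whose rank vectors are $\delta$
and a long root. Semistability is due to King \cite{King}, and its compatibility
with reflection functors is familiar for quivers and preprojective algebras (see
for instance \cite{BKT}). Minimising endomorphism rings is a classical device
\cite{R2}. Closest to our approach is Pfeifer's paper \cite{Pf}. For minimal $D$
and algebraically closed fields of characteristic zero, it describes the generic
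locally free modules and constructs a family of semistable modules of rank vector
$\delta$ by one-point extensions. Generic locally free modules and reflection
functors in affine type are also studied by Mou-Su \cite{MS}.

We fix notation and collect known facts in \S\ref{sec2}. In \S\ref{sec3} we study
locally free semistable modules and determine their rank vectors.
Theorem \ref{thmA} is proved in \S\ref{sec4} and Theorem \ref{thmB} in \S\ref{sec5}.

\section{The algebras $H$, roots and reflection functors}\label{sec2}

Throughout, $K$ is any field, modules are finite dimensional, and $C=(c_{ij})$ is
a connected Cartan matrix of affine type, indexed by $Q_0=\{0,1,\dots,n\}$, with
symmetriser $D=\operatorname{diag}(d_i)$. Vectors are compared coordinatewise.

\subsection{The algebra $H(C,D,\Omega)$}
An orientation $\Omega$ directs the edges of the graph of $C$ without creating an
oriented cycle. We write $j\to i$ if the edge is directed from $j$ to $i$. Put
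$g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$. The quiver of $H$
has $g_{ij}$ arrows $a$ from $j$ to $i$ whenever $j\to i$, and a loop
$\varepsilon_i$ at each vertex. The relations are
\[
\varepsilon_i^{d_i}=0\quad\text{and}\quad
\varepsilon_i^{f_{ji}}a=a\,\varepsilon_j^{f_{ij}}.
\]
Sinks and sources refer to the quiver $Q^0$ without the loops. We write $S_i$,
$P_i$ and $I_i$ for the simple, indecomposable projective and indecomposable
injective modules at $i$.

Let $H_i=K[\varepsilon_i]/(\varepsilon_i^{d_i})$. For $j\to i$, the arrows from
$j$ to $i$ generate an $H_i$-$H_j$-bimodule ${}_iH_j$, which is free of rank
$|c_{ij}|$ on the left and free of rank $|c_{ji}|$ on the right. An $H$-module $M$
amounts to $H_i$-modules $M_i$ together with arbitrary $H_i$-linear maps
${}_iH_j\otimes_{H_j}M_j\to M_i$; see \cite[\S5]{GLS1}.

\subsection{Locally free modules}
A module $M$ is \emph{locally free} if each $M_i$ is free over $H_i$. This is
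equivalent to having projective dimension at most $1$, and to having injective
dimension at most $1$ \cite[Theorem 1.2]{GLS1}. Locally free modules are closed
under extensions, direct summands and cokernels of injective maps. An
indecomposable module $M$ is \emph{$\tau$-locally free} if $\tau^jM$ is locally
free for every $j\in\ZZ$.

It is convenient to define the \emph{rank vector} of an arbitrary module by
\[
\rankv M=(\dim M_i/d_i)_{i\in Q_0}\in\QQ^{Q_0}.
\]
For locally free $M$ this is the usual, integral, rank vector. Put
\[
\langle x,y\rangle=\sum_i d_ix_iy_i-\sum_{i\to j}d_i|c_{ij}|x_iy_j
\quad\text{and}\quad q(x)=\langle x,x\rangle .
\]
If at least one of $M$ and $N$ is locally free, then
\begin{equation}\label{eq:euler}
\dim\Hom(M,N)-\dim\Ext^1(M,N)=\langle\rankv M,\rankv N\rangle .
\end{equation}
When both are locally free, this is \cite[Proposition 4.1]{GLS1}. The general case
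follows, because a projective or injective resolution of the locally free module
shows that the left side is linear in the rank vector of the other module.

\subsection{Roots and the defect}
Let $\alpha_i$ be the standard basis of $\ZZ^{Q_0}$ and
$s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$. The form $q$ is positive semidefinite,
with radical spanned by a primitive vector $\delta$ with positive entries. The
imaginary roots are the non-zero elements of $\ZZ\delta$. By
\cite[Proposition 5.10]{K2}, a vector $x\in\ZZ^{Q_0}$ is a real root if and only if
\begin{equation}\label{eq:root}
q(x)>0\ \text{ and }\ q(x)\text{ divides }d_ix_i\text{ for all }i.
\end{equation}

Order the vertices as $i_0,\dots,i_n$ so that each $i_t$ is a sink once the edges
at $i_0,\dots,i_{t-1}$ have been reversed in turn, and let
$c=s_{i_n}\cdots s_{i_0}$ be the Coxeter transformation. The \emph{defect} is
$\partial x=\langle x,\delta\rangle=-\langle\delta,x\rangle$, and we write
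$\partial M$ for $\partial(\rankv M)$. We have
\begin{equation}\label{eq:simple}
\partial S_i=\delta_i-\sum_{j\,:\,i\to j}|c_{ij}|\delta_j .
\end{equation}
So $\partial M$ is always an integer. As $C\delta=0$, the number $\partial S_i$ is
$\delta_i$ for a sink and $-\delta_i$ for a source.

The following facts are standard; see \cite[\S1]{DR}. We have
$\langle x,y\rangle=-\langle y,cx\rangle$, so $c$ preserves the form and the
defect. The vectors fixed by $c$ are the multiples of $\delta$. There are an
integer $h>0$ and a number $\kappa\neq0$ such that
\begin{equation}\label{eq:ch}
c^hx=x+\kappa(\partial x)\delta\quad\text{for all }x.
\end{equation}

\begin{lem}\label{lem:prep}
A positive real root of positive (resp.\ negative) defect is the rank vector of a
module $\tau^{-r}P_i$ (resp.\ $\tau^rI_i$) with $r\geq0$, and this module is
$\tau$-locally free.
\end{lem}

\begin{proof}
Note that $\partial P_i>0>\partial I_i$ by \eqref{eq:euler}. By
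\cite[Proposition 1.9]{DR} and \cite[Lemmas 3.2, 3.3]{GLS1}, the root is
$c^{-r}\rankv P_i$ (resp.\ $c^r\rankv I_i$). By
\cite[Propositions 11.5, 11.6]{GLS1}, non-zero translates of $P_i$ and $I_i$ are
$\tau$-locally free, and $\tau$ acts on their rank vectors as $c$. The sign of the
defect prevents $\tau^{-r}P_i$ from ever being injective, and $\tau^rI_i$ from ever
being projective, so these modules are non-zero.
\end{proof}

\subsection{Reflection functors}\label{sec:refl}
Let $k$ be a sink. Let $H'$ be the algebra obtained by reversing the edges at $k$,
and let $\partial'$ be its defect. From \eqref{eq:simple} one checks that
$\partial'(s_kx)=\partial x$. Put
$\widetilde M_k=\bigoplus_{j\to k}{}_kH_j\otimes_{H_j}M_j$. The structure maps at
$k$ of an $H$-module $M$ and of an $H'$-module $N$ form $H_k$-linear maps
\[
M_{\rm in}\colon\widetilde M_k\to M_k\quad\text{and}\quad
N_{\rm out}\colon N_k\to\widetilde N_k .
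\]
The reflection functor $F_k^+$ replaces $M_k$ by $\Ker M_{\rm in}$, and $F_k^-$
replaces $N_k$ by $\Cok N_{\rm out}$; see \cite[\S9]{GLS1}. The first is left
exact and the second is right exact. They restrict to inverse equivalences
between the $M$ with $M_{\rm in}$ surjective and the $N$ with $N_{\rm out}$
injective. These equivalences preserve local freeness and act on rank vectors as
$s_k$. For arbitrary $M$ and $N$, counting dimensions gives
\begin{equation}\label{eq:refl}
\begin{aligned}
\partial'(F_k^+M)&=\partial M-\delta_k\dim\Cok M_{\rm in},\\
\partial(F_k^-N)&=\partial'N+\delta_k\dim\Ker N_{\rm out}.
\end{aligned}
\end{equation}

Let $T$ be the automorphism of the module category that changes the sign of all
arrows other than the loops, and put
\[
\Phi=TF_{i_n}^+\cdots F_{i_0}^+ .
\]
Then $\Phi$ is left exact, and $\Phi M\cong\tau M$ for all locally free $M$
\cite[Proposition 11.9]{GLS1}.

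\section{Locally free semistable modules}\label{sec3}

\subsection{Semistability and reflections}
A module $M$ is \emph{semistable} if $\partial M=0$ and $\partial U\geq0$ for all
submodules $U$. The second condition can be replaced by $\partial V\leq0$ for all
factor modules $V$. The category $\cW$ of semistable modules is closed under
kernels, images, cokernels and extensions \cite{King}. It is therefore an abelian
category in which all objects have finite length. Let $\cR\subseteq\cW$ consist of
the locally free semistable modules. We write $\cW'$ and $\cR'$ for the
corresponding categories over $H'$.

\begin{prop}\label{prop:equiv}
For a sink $k$, the functor $F_k^+$ induces equivalences $\cW\to\cW'$ and
$\cR\to\cR'$, acting on rank vectors as $s_k$. Hence $\Phi$ is an autoequivalence
of $\cW$ and of $\cR$, acting on rank vectors as $c$.
\end{prop}

\begin{proof}
Let $M\in\cW$. The factor module $\Cok M_{\rm in}$ is concentrated at $k$ and
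$\partial S_k>0$, so it is zero. Thus $\partial'(F_k^+M)=0$ and
$F_k^-F_k^+M\cong M$. If $V$ is a factor module of $F_k^+M$, then $F_k^-V$ is a
factor module of $M$, and \eqref{eq:refl} gives
$\partial'V\leq\partial(F_k^-V)\leq0$. So $F_k^+M\in\cW'$. Dually, for $N\in\cW'$
the map $N_{\rm out}$ is injective and $F_k^-N\in\cW$. Now apply \S\ref{sec:refl}.
\end{proof}

\begin{lem}\label{lem:sub}
Let $U$ be a non-zero submodule of an $H$-module $M$.
\begin{itemize}
\item[(1)] If the dimensions of the modules $\Phi^jM$, $j\geq0$, are bounded, then
$\partial U\geq0$.
\item[(2)] If $\Phi^jM=0$ for some $j$, then $\partial U>0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:refl} the sequence $\partial(\Phi^jU)$ is weakly decreasing. At a
step where it does not drop, all the maps $(-)_{\rm in}$ involved are surjective,
and so $\rankv\Phi^{j+1}U=c\rankv\Phi^jU$. Also $\Phi^jU$ embeds in $\Phi^jM$.

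(1) The vectors $\rankv\Phi^jU$ lie in a finite set. So the sequence is eventually
constant, and from then on these vectors form a finite $c$-orbit. By
\eqref{eq:ch} the constant is $0$.

(2) The sequence reaches $0$. It drops at least once, since $c^j\rankv U\neq0$.
\end{proof}

\subsection{Minimal modules}
Call a locally free module $M$ \emph{minimal} if $\dim\End M$ is least among the
locally free modules with the same rank vector. Every $x\geq0$ in $\ZZ^{Q_0}$ is
the rank vector of a locally free module with zero maps between distinct
vertices, and hence of a minimal module. The first lemma is well known.

\begin{lem}\label{lem:ext}
For a non-split exact sequence $0\to N'\to E\to N''\to0$ over a finite dimensional
algebra, $\dim\End E<\dim\End(N'\oplus N'')$.
\end{lem}

\begin{proof}
Put $N=N'\oplus N''$. Left exactness of $\Hom$ gives
$\dim\End E\leq\dim\Hom(E,N)\leq\dim\End N$. The second inequality is strict, as
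the identity of $N'$ does not extend to $E$.
\end{proof}

\begin{lem}\label{lem:smith}
If $k$ is a sink and $M$ is minimal with $s_k(\rankv M)\geq0$, then $M_{\rm in}$
is surjective.
\end{lem}

\begin{proof}
The hypothesis says that the free $H_k$-module $\widetilde M_k$ has rank at least
that of $M_k$. By the Smith normal form, we can write $M_{\rm in}=\psi\pi$, where
$\pi\colon\widetilde M_k\to M_k$ is surjective and $\psi\in A:=\End_{H_k}(M_k)$ is
diagonal in some basis. Suppose that $M_{\rm in}$ is not surjective. Then we may
assume that $\psi_{11}\in\varepsilon_kH_k$.

Let $M'$ be obtained from $M$ by replacing $M_{\rm in}$ with $\pi$. It is locally
free, with the same rank vector as $M$. Consider the linear map
\[
\theta\colon\End M'\oplus A\to A,\qquad (f,u)\mapsto u\psi-\psi f_k .
\]
Every matrix in its image has $(1,1)$-entry in $\varepsilon_kH_k$. So $\theta$ is
not surjective, and $\dim\Ker\theta>\dim\End M'$.

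Let $(f,u)\in\Ker\theta$, and let $\tilde f$ be the endomorphism of
$\widetilde M_k$ induced by the $f_j$, $j\neq k$. Then
\[
M_{\rm in}\tilde f=\psi\pi\tilde f=\psi f_k\pi=u\psi\pi=uM_{\rm in}.
\]
Thus $u$ and the $f_j$, $j\neq k$, form an endomorphism of $M$. Since $\pi$ is
surjective, these $f_j$ determine $f_k$, so we have embedded $\Ker\theta$ in
$\End M$. Hence $\dim\End M>\dim\End M'$, a contradiction.
\end{proof}

Define the monoid
\[
\Sigma=\{x\in\ZZ^{Q_0}\mid c^jx\geq0\text{ for all }j\in\ZZ\}.
\]
By \eqref{eq:ch}, every $x\in\Sigma$ satisfies $\partial x=0$ and $c^hx=x$. By
Proposition \ref{prop:equiv}, the rank vector of any module in $\cR$ lies in
$\Sigma$. The converse is our existence result.

\begin{prop}\label{prop:exist}
A minimal module $M$ with rank vector $x\in\Sigma$ belongs to $\cR$.
\end{prop}

\begin{proof}
Reflect the pair $(\Omega,x)$ at $i_0,\dots,i_n,i_0,\dots,i_n,\dots$ in turn. As
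$c^hx=x$, this gives a periodic sequence of pairs $(\Omega_t,x^{(t)})$. Each
coordinate of $x^{(t)}$ is a coordinate of some $c^jx$, so $x^{(t)}\geq0$. Let
$m_t$ be the dimension of the endomorphism ring of a minimal
$H(C,D,\Omega_t)$-module of rank vector $x^{(t)}$.

By Lemma \ref{lem:smith} and \S\ref{sec:refl}, the next reflection of such a module
is locally free of rank vector $x^{(t+1)}$, and has the same endomorphism ring.
So $m_{t+1}\leq m_t$. A periodic, weakly decreasing sequence is constant, and
therefore the reflected module is minimal again. The twist $T$ also preserves
minimality. It follows that $\Phi^jM$ is minimal of rank vector $c^jx$ for all
$j\geq0$. These vectors are bounded, so $M$ is semistable by Lemma \ref{lem:sub}(1).
\end{proof}

\subsection{Regular components}
A component of an AR-quiver is \emph{regular} if it contains no projective or
injective module. A \emph{tube of rank $r$} is a component
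$\ZZ\mathbb A_\infty/\langle\tau^r\rangle$, and it is \emph{inhomogeneous} if
$r\geq2$. In a tube or a component $\ZZ\mathbb A_\infty$, the rows are numbered by
the \emph{quasi-length} $1,2,\dots$, and the \emph{mouth modules} are those of
quasi-length $1$.

\begin{thm}[Liu {\cite[Corollary 3.13]{Liu}}]\label{thm:liu}
Over a finite dimensional algebra, a regular component containing a module $M$ for
which the dimensions of the $\tau^jM$, $j\in\ZZ$, are bounded is a tube or has the
form $\ZZ\mathbb A_\infty$.
\end{thm}

For a vector $\mu$ and $m\geq1$, put $\mu[m]=\mu+c\mu+\dots+c^{m-1}\mu$.

\begin{prop}\label{prop:comp}
Let $M\in\cR$ be indecomposable and let $\mathcal C$ be its component in $\Gamma_H$.
\begin{itemize}
\item[(1)] All modules in $\mathcal C$ lie in $\cR$ and are $\tau$-locally free,
and $\mathcal C$ is a tube or has the form $\ZZ\mathbb A_\infty$.
\item[(2)] If $M$ has quasi-length $\ell$, then $\rankv M=\mu[\ell]$, where $\mu$
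is the rank vector of a mouth module. Every $\mu[m]$ is the rank vector of a
module in $\mathcal C$.
\item[(3)] If $\ell>1$, then $M$ has a non-zero proper submodule in $\cR$.
\end{itemize}
\end{prop}

\begin{proof}
On $\cR$ the autoequivalence $\Phi$ agrees with $\tau$. So all $\tau^jM$ are
non-zero and lie in $\cR$, and $M$ is $\tau$-locally free. Since $\cR$ is closed
under extensions and summands, it contains the AR-sequences starting and ending at
$M$. By induction it contains all of $\mathcal C$, which is therefore regular. The
vectors $\rankv\tau^jM=c^j\rankv M$ are periodic, so Theorem \ref{thm:liu}
gives (1).

Part (2) follows by induction on the quasi-length, as rank vectors are additive on
AR-sequences. For (3), there is an irreducible map to $M$ from a module of
quasi-length $\ell-1$. That module has smaller dimension, so the map is injective.
\end{proof}

\section{Positive roots as rank vectors}\label{sec4}

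\subsection{Real roots of defect zero}
We need one numerical property of these roots, which does not involve $H$. It
follows from the classical theory of tame hereditary algebras.

\begin{thm}[Dlab-Ringel \cite{DR}; see also \cite{R1}]\label{thm:DR}
There is a finite dimensional hereditary algebra $\Lambda$ over a finite field
whose Euler form on dimension vectors is $\langle-,-\rangle$. It has the following
properties.
\begin{itemize}
\item[(1)] An indecomposable $\Lambda$-module is preprojective, regular or
preinjective according as its defect is positive, zero or negative. There are no
non-zero maps from preinjective modules to preprojective or regular modules.
\item[(2)] The regular modules form an exact abelian subcategory, on which $\tau$
is an autoequivalence acting on dimension vectors as $c$.
\item[(3)] Each positive real root of defect zero is the dimension vector of a
regular module with regular composition factors $S,\tau S,\dots,\tau^{m-1}S$, for
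some simple regular module $S$ and some $m\geq1$.
\end{itemize}
\end{thm}

An \emph{atom} is a non-zero element of $\Sigma$ that is not a sum of two non-zero
elements of $\Sigma$.

\begin{lem}\label{lem:atom}
Each positive real root $\beta$ of defect zero equals $\sigma[m]$ for some atom
$\sigma$ and some $m\geq1$.
\end{lem}

\begin{proof}
We first show that every $x\in\Sigma$ is the dimension vector of a regular
$\Lambda$-module. Choose a $\Lambda$-module $N$ of dimension vector $x$ with
$\dim\End N$ least, and write $N=I\oplus N'$, where $I$ is the preinjective part.
Then $\Hom(I,N')=0$, and $\Ext^1(I,N')=0$ by Lemma \ref{lem:ext}. Hence
$q(\dimv I)=\langle\dimv I,x\rangle$. Now $\dimv I$ is a sum of vectors
$c^r\gamma_i$, where $\gamma_i$ is the dimension vector of the injective
$\Lambda$-module at $i$, and
\[
\langle c^r\gamma_i,x\rangle=-\langle c^{-r-1}x,\gamma_i\rangle
=-d_i(c^{-r-1}x)_i\leq0 .
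\]
So $q(\dimv I)\leq0$. Thus $\dimv I$ is a multiple of $\delta$ and has defect zero,
which forces $I=0$. As $\partial x=0$, the module $N$ is regular.

By Theorem \ref{thm:DR}, $\beta=\sigma[m]$ with $\sigma=\dimv S\in\Sigma$ and $S$
simple regular. Since $\beta\notin\ZZ\delta$, we have $q(\sigma)>0$. Suppose that
$\sigma=x+y$ with $x,y\in\Sigma$ non-zero. We may assume that
$\langle\sigma,x\rangle>0$. Then there is a non-zero map from $S$ to a regular
module of dimension vector $x$. It is injective because $S$ is simple regular.
So $\sigma\leq x$, which is absurd.
\end{proof}

\subsection{The forward implication}

\begin{thm}\label{thm:forward}
For every positive root $\beta$ of type $C$, there is a $\tau$-locally free
$H$-module of rank vector $\beta$.
\end{thm}

\begin{proof}
Roots of non-zero defect are covered by Lemma \ref{lem:prep}.

Let $\beta$ be real of defect zero, and write $\beta=\sigma[m]$ as in
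Lemma \ref{lem:atom}. By Proposition \ref{prop:exist} there is $M\in\cR$ of rank
vector $\sigma$. The summands of $M$ have rank vectors in the monoid $\Sigma$ and
$\sigma$ is an atom, so $M$ is indecomposable. For the same reason, $\ell=1$ and
$\mu=\sigma$ in Proposition \ref{prop:comp}(2). So the component of $M$ contains a
$\tau$-locally free module of rank vector $\sigma[m]=\beta$.

Finally let $\beta=m\delta$. Take a minimal module $M$ of rank vector $\delta$. It
lies in $\cR$ by Proposition \ref{prop:exist}. Suppose that $M=M'\oplus M''$ with
both summands non-zero, and put $x=\rankv M'$. Then $x\notin\ZZ\delta$. By
Lemma \ref{lem:ext} there are no non-split extensions between $M'$ and $M''$ in
either direction, so
\[
0\leq\langle x,\delta-x\rangle+\langle\delta-x,x\rangle=-2q(x)<0 .
\]
Hence $M$ is indecomposable. By Proposition \ref{prop:comp}, $\delta=\mu[\ell]$
and the component of $M$ contains a $\tau$-locally free module of rank vector
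\[
\mu[m\ell]=\delta+c^\ell\delta+\dots+c^{(m-1)\ell}\delta=m\delta.\qedhere
\]
\end{proof}

\section{Tubes with non-rigid mouth modules and counterexamples}\label{sec5}

\begin{thm}\label{thm:converse}
Let $C$ have type $\type{B}_n$, $\type{CD}_n$, $\type{F}_{41}$ or $\type{G}_{21}$,
let $D$ be minimal and let $\Omega$ be arbitrary.
\begin{itemize}
\item[(1)] There is an inhomogeneous tube of $\tau$-locally free modules in
$\Gamma_H$ whose mouth modules are non-rigid of rank vector $\delta$.
\item[(2)] There is a $\tau$-locally free module whose rank vector is not a root.
\end{itemize}
\end{thm}

We will find the tube and the module inside $\cR$. For this it is enough to treat
one orientation in each type. Indeed, the graph of $C$ is a tree, so any two
orientations are related by a sequence of reflections at sinks
\cite[Lemma VII.5.2]{ASS}. The AR-sequence ending at a module in $\cR$ lies in
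$\cR$, and so it is the almost split sequence of the exact category $\cR$ ending
there. The exact equivalence $F_k^+\colon\cR\to\cR'$ therefore preserves tubes,
their ranks and their mouths. It acts on rank vectors as $s_k$, which fixes
$\delta$ and permutes the roots. Finally, every locally free module of rank vector
$\delta$ is non-rigid, by \eqref{eq:euler}.

\subsection{A simple semistable module that is not locally free}
We use the orientations in the following table. Adjacent vertices satisfy
$c_{ij}=-\max(d_i,d_j)/d_i$, and the values $\partial S_i$ are computed from
\eqref{eq:simple}.

{\footnotesize
\[
\renewcommand{\arraystretch}{1.5}\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c}
\text{type}&Q^0&(d_i)&\delta&(\partial S_i)\\ \hline
\type{B}_n&0\to1\to\cdots\to n&(1,2,\dots,2,1)&(1,\dots,1)&(-1,0,\dots,0,1)\\ \hline
\type{CD}_n&\begin{array}{c}0\to1\to\cdots\to n-1\\[-6pt] \text{and }n\to1\end{array}
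&(1,\dots,1,2,1)&(1,2,\dots,2,1,1)&(-1,0,\dots,0,1,-1)\\ \hline
\type{F}_{41}&0\to1\to2\leftarrow3\leftarrow4&(1,1,1,2,2)&(1,2,3,2,1)&(-1,-1,3,-1,-1)\\ \hline
\type{G}_{21}&0\to1\leftarrow2&(1,1,3)&(1,2,1)&(-1,2,-1)
\end{array}
\]}

In every case $0$ is a source and $d_0=\delta_0=1$. Put $g=\max d_i\in\{2,3\}$.
Let $J=Q_0$ in types $\type{B}_n$ and $\type{G}_{21}$, and let $J$ consist of all
vertices but the last in the other two types. We define two modules supported on
$J$, in both of which the arrows between distinct vertices of $J$ act as identity
maps.
\begin{itemize}
\item $L$ has $L_i=K$ for $i\in J$, and all loops act as zero.
\item $X$ has $X_i=K[y]/(y^g)$ for $i\in J$. The loop $\varepsilon_i$ acts as $y$
if $d_i=g$, and as zero otherwise.
\end{itemize}
The relations of $H$ clearly hold. Put $\lambda=\rankv L$. Then $\lambda_0=1$ and
some entry of $\lambda$ is $1/g$. So $\lambda$ is not a multiple of $\delta$, that is,
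\begin{equation}\label{eq:lambda}
q(\lambda)>0\quad\text{and}\quad c\lambda\neq\lambda .
\end{equation}

\begin{lem}\label{lem:L}
\begin{itemize}
\item[(1)] We have $\partial L=0$, and $\partial U\geq1$ for each non-zero proper
submodule $U$ of $L$. So $L$ is a simple object of $\cW$.
\item[(2)] The module $X$ lies in $\cR$. It has $g$ composition factors in $\cW$,
all isomorphic to $L$, and $\dim\Hom(X,L)=1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The table gives $\partial L=0$. The full subquiver on $J$ has a unique sink.
Its other vertices have $\partial S_i\leq0$, and its sources have $\partial S_i=-1$.
The submodule $U$ is non-zero at the sink and is zero at one of the sources.
Hence $\partial U=-\partial(L/U)\geq1$.

(2) The module $X$ is locally free, and its submodules $y^jX$ form a filtration with
factors $L$. A homomorphism $X\to L$ is given by one and the same linear form at all
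vertices of $J$. This form kills the multiples of $y$, because $J$ contains a vertex
with $d_i=g$.
\end{proof}

No other information about the four types is needed.

\subsection{The tube}

\begin{lem}\label{lem:Z}
There is a module $Z\in\cR$ of rank vector $\delta$ that contains $L$, and such that
every non-zero semistable submodule of $Z$ contains $L$.
\end{lem}

\begin{proof}
We have $q(\delta-\alpha_0)=1$ and $\partial(\delta-\alpha_0)=1$. By \eqref{eq:root}
and Lemma \ref{lem:prep}, there is a locally free module $V=\tau^{-r}P_i$ of rank
vector $\delta-\alpha_0$. As $\Phi^{r+1}V=0$, all non-zero submodules of $V$ have
defect at least $1$, by Lemma \ref{lem:sub}(2).

Let $L'$ be the kernel of $L\to S_0$. Since $0$ is a source,
$\langle\lambda,\alpha_0\rangle=1$, and so
\[
\langle\rankv L',\rankv V\rangle=\langle\lambda-\alpha_0,\delta-\alpha_0\rangle
=0-1+1+1=1 .
\]
By \eqref{eq:euler} there is a non-zero map $f\colon L'\to V$. Its image has defect
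at least $1$, and a non-zero kernel would have defect at least $1$ by
Lemma \ref{lem:L}. As $\partial L'=1$, the map $f$ is injective. The pushout of
$0\to L'\to L\to S_0\to0$ along $f$ is an exact sequence
\[
0\to V\to Z\to S_0\to0 .
\]
Here $Z$ is locally free of rank vector $\delta$, and $L\subseteq Z$ with $L_0=Z_0$.

Let $U$ be a non-zero submodule of $Z$. If $U\subseteq V$, then $\partial U\geq1$.
Otherwise $U$ contains $L_0$, and hence also its image $L_1\subseteq V$ under the
arrow $0\to1$. In this case $\partial U=\partial(U\cap V)-1\geq0$. So $Z$ is
semistable. If $U$ is semistable as well, then we are in the second case, and
$U\cap L$ is a non-zero subobject of the simple object $L$ of $\cW$. Thus
$U\supseteq L$.
\end{proof}

In particular, $Z$ is indecomposable. Since $\dim Z_0=1$, the object $L$ occurs
exactly once as a composition factor of $Z$ in $\cW$. So the image of any map
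$X\to Z$ lies in $L$, and Lemma \ref{lem:L} gives
\begin{equation}\label{eq:XZ}
\dim\Hom(X,Z)=1 .
\end{equation}
Moreover, if $Z'$ is locally free of rank vector $\delta$, then by \eqref{eq:euler},
\begin{equation}\label{eq:homext}
\dim\Hom(U,Z')=\dim\Ext^1(U,Z')\quad\text{for all }U\in\cW .
\end{equation}

\begin{prop}\label{prop:tube}
The module $Z$ is a mouth module of a tube of rank $r\geq2$, where $r$ is the size of
the $c$-orbit of $\lambda$. All mouth modules of this tube have rank vector $\delta$.
\end{prop}

\begin{proof}
By \eqref{eq:ch} and \eqref{eq:lambda}, $r$ is finite and $r\geq2$. By
Proposition \ref{prop:equiv}, the module $\tau^jZ$ has rank vector $\delta$, and its
only simple subobject in $\cW$ is $\Phi^jL$, of rank vector $c^j\lambda$. So
$\tau^jZ\not\cong Z$ for $0<j<r$.

We have $\langle\rankv X,\rankv\Phi^rL\rangle=g\,q(\lambda)>0$. So the simple object
$\Phi^rL$ is a quotient of $X$, and hence $\Phi^rL\cong L$. Every non-zero semistable
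submodule of $\tau^rZ$ is therefore non-zero at the vertex $0$. As $(Z/L)_0=0$, this
gives $\Hom(Z/L,\tau^rZ)=0$. By \eqref{eq:homext}, also $\Ext^1(Z/L,\tau^rZ)=0$.
Thus the embedding $L\to\tau^rZ$ extends to a map $Z\to\tau^rZ$. Its kernel is
semistable and does not contain $L$, so it is zero. Hence $\tau^rZ\cong Z$, and by
Proposition \ref{prop:comp}(1) the component of $Z$ is a tube of rank $r$.

Suppose that $Z$ is not a mouth module. By Proposition \ref{prop:comp}(3), it has a
non-zero proper submodule $M\in\cR$. Then $N=Z/M$ is a non-zero module in $\cR$. As
$L\subseteq M$, we have $N_0=0$, and so $\Hom(L,N)=0$.

Since $\Ext^1(\tau^{-1}N,N)\neq0$, there is a simple object $U$ of $\cW$ with
$\Ext^1(U,N)\neq0$. The map $\Ext^1(U,Z)\to\Ext^1(U,N)$ is surjective, because $M$ has
injective dimension at most $1$. By \eqref{eq:homext} we get $\Hom(U,Z)\neq0$, and so
$U\cong L$. Therefore $\langle\lambda,\rankv N\rangle\leq-1$. As
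$\langle\lambda,\delta\rangle=0$, it follows that $\langle\lambda,\rankv M\rangle\geq1$.
But then
\[
\dim\Hom(X,Z)\geq\dim\Hom(X,M)\geq\langle g\lambda,\rankv M\rangle\geq g>1,
\]
contrary to \eqref{eq:XZ}.
\end{proof}

\subsection{The counterexample}
By \eqref{eq:XZ} and \eqref{eq:homext}, there is a non-split exact sequence
\begin{equation}\label{eq:Y}
0\to Z\to Y\to X\to0 .
\end{equation}

\begin{prop}\label{prop:Y}
The module $Y$ is $\tau$-locally free, and its rank vector $\delta+g\lambda$ is not a
root.
\end{prop}

\begin{proof}
We have $Y\in\cR$, so for the first claim it is enough to show that $Y$ is
indecomposable. Suppose that $Y=Y'\oplus Y''$ with both summands non-zero. One of the
two projections, say that onto $Y'$, is non-zero on $L$. By Lemma \ref{lem:Z} it is
injective on $Z$. By the Jordan-H\"older theorem in $\cW$, the composition factors of
$Y''$ are then among those of $X$. So $\rankv Y''=j\lambda$ with $1\leq j\leq g$.
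This vector is integral and $\lambda$ has an entry $1/g$, so $j=g$. Hence $Z\to Y'$ is
an isomorphism and \eqref{eq:Y} splits, a contradiction.

Next, $q(\delta+g\lambda)=g\langle\rankv X,\rankv L\rangle$ is a multiple of $g$ by
\eqref{eq:euler}, and it is positive by \eqref{eq:lambda}. So $\delta+g\lambda$ is not
an imaginary root. Its coordinate at the vertex $0$ is $g+1$ and $d_0=1$, so it is not
a real root either, by \eqref{eq:root}.
\end{proof}

Propositions \ref{prop:tube} and \ref{prop:Y}, together with
Proposition \ref{prop:comp}(1), complete the proof of Theorem \ref{thm:converse}.

\subsection{A remark}
Proposition \ref{prop:exist} identifies the rank vectors of the modules in $\cR$ with
the monoid $\Sigma$, which depends on neither $K$ nor $D$. We have not determined which
elements of $\Sigma$ are rank vectors of \emph{indecomposable} modules in $\cR$. For
representation-tame $H$, see \cite{DLLR}. Our proofs also do not display the mouth
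modules of the tubes as representations; such descriptions are given in \cite{LS}.

\end{document}
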